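# Exact bounds on the optical anisotropy of correlated π chains at the diamond (111)-2×1 surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optical anisotropy of the Pandey chains on diamond (111) is studied with the electron interaction included to all orders. Each chain is described by a Pariser-Parr-Pople Hamiltonian with arbitrary bond alternation, exchange fields and on-site repulsion. We construct a many-body basis in which every bond polarization is a nonnegative matrix and the Hamiltonian has no positive off-diagonal element. It follows that the absorption edge is always allowed along the chain, and that no direct electron energy loss lies below it. The response along the chain exceeds the transverse one by a purely geometric factor, larger than 3 for diamond. This holds at the edge, at every frequency below it, and for all inverse moments of the spectrum. The factor is optimal. The only condition on the interaction is a convexity property, which the usual screened Coulomb forms satisfy at any strength.

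PACS numbers: 78.68.+m, 73.20.At, 71.10.Fd, 71.35.-y

## I. Introduction

The clean (111) face of diamond reconstructs into zigzag chains with one π electron per atom [1]. The chains select a direction on a crystal whose bulk is optically isotropic, so polarized light is a particularly selective probe of them. Noguez and Ulloa [2] calculated the surface dielectric tensor, the reflectance anisotropy (RA) and the electron energy loss spectrum (EELS) for independent tight-binding electrons. They found a large anisotropy, dominated by a metallic-like peak near 0.1 eV polarized along the chains. Excitonic and local-field effects were left out.

Experiments have not settled the underlying electronic structure. Pepper [3] observed a broad loss at 2.1 eV. Bussetti and co-workers [4] measured the RA of a single-domain surface, obtained an optical gap of 1.47 eV, and inferred a strong electron-phonon coupling. The photoemission data of Reed and co-workers [5], in contrast, show a surface band that reaches the Fermi level.

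The theoretical descriptions also differ. Marsili and co-workers [6] opened a gap by iterating the GW self-energy at fixed geometry, and estimated excitonic shifts of a few tenths of an eV. With hybrid functionals, Pamuk and Calandra [7] found a dimerized state and an essentially antiferromagnetic state only a few meV per cell apart. They also noted that a correlated ground state might differ from their mean-field one. For the analogous silicon surface, Del Sole and Selloni [8] studied the optical response of the chain model with excitonic and local-field corrections. More realistic electron-hole calculations followed [9]. Each of these works treats correlation approximately, for particular parameters or functionals.

Here we ask which part of the anisotropy is independent of such choices. For the interacting chain we derive exact inequalities for all three quantities calculated in Ref. [2]. They hold at any chain length and interaction strength, and for metallic, dimerized, magnetic and Mott-insulating chains alike. To our knowledge, neither these bounds nor the positivity behind them has been obtained before for interacting π electrons. They are statements about the chain model, and we do not calculate the size of the gap.

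Section II defines the model and constructs the basis on which the results rest. Section III treats the lowest charge excitation and then the dielectric response, RA and EELS. Section IV gives the conclusions and the limits of the model.

## II. Models and method of calculation

We consider an open chain of $N\ge3$ atoms at positions $\mathbf r_j$, running along $x$ in the surface plane $xy$. Bond $j$ joins atoms $j$ and $j+1$ and has the vector

$$\mathbf d_j=\mathbf r_{j+1}-\mathbf r_j=(x_j,y_j),\qquad x_j>0,\quad x_j+x_{j+1}=a,\quad y_j=(-1)^jb .$$

The geometry enters the bounds through

$$\kappa=\min_j\,x_j^2/b^2 . \tag{1}$$

For equal bonds, $\kappa$ is the squared tangent of half the bond angle. We use Gaussian units with $\hbar=1$.

The $N$ π electrons are described by the Pariser-Parr-Pople Hamiltonian [10], with added exchange fields,

$$H=-\sum_{j}t_jK_j+\frac12\sum_{i,k}V_{ik}q_iq_k-\sum_jB_j(n_{j\uparrow}-n_{j\downarrow}). \tag{2}$$

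Here $K_j=\sum_\sigma(c^\dagger_{j\sigma}c_{j+1\sigma}+\text{H.c.})$ and $q_j=n_{j\uparrow}+n_{j\downarrow}-1$. The hoppings $t_j>0$, the fields $B_j$ and the on-site repulsions $U_j=V_{jj}$ are arbitrary. The number $M$ of up-spin electrons is conserved. We take $0<M<N$, since a fully spin-polarized chain has no charge response.

The charge displaced across bond $j$ is measured by the bond polarization

$$P_j=\sum_{i\le j}q_i,\qquad P_0=P_N=0 .$$

Summation by parts gives the dipole operator and the interaction in the form

$$\mathbf D=-e\sum_i\mathbf r_iq_i=e\sum_j\mathbf d_jP_j,\qquad \sum_{i,k}V_{ik}q_iq_k=\sum_{j,k}W_{jk}P_jP_k, \tag{3}$$

where $W_{jk}=V_{jk}+V_{j+1,k+1}-V_{j+1,k}-V_{j,k+1}$. Our only assumption on the interaction is

$$W_{jk}\le0\qquad\text{for }|j-k|\ge2. \tag{4}$$

It says that dipoles on nonadjacent bonds attract when placed head to tail. If $V_{ik}=V_{|i-k|}$, it is the convexity condition $V_{r-1}+V_{r+1}\ge2V_r$ for $r\ge2$. It places no restriction on $U_j$ or on the overall strength of $V$.

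Condition (4) holds for the usual screened interactions. Let $V_{ik}=(e^2/\bar\epsilon)\,v(|\mathbf r_i-\mathbf r_k|)$ for $i\ne k$, with $v(\rho)=(\rho^2+\lambda^2)^{-1/2}$ and any $\bar\epsilon>0$. We claim that (4) follows if both bond lengths $d_j$ satisfy

$$d_j^2(d_j^2+2\lambda^2)\le2a^2(x_j^2-b^2). \tag{5}$$

To see this, put $k=j+r$ and $R=ra/2\ge a$.

For even $r$, $W_{jk}$ is a positive multiple of $2v(R)-Z_+^{-1/2}-Z_-^{-1/2}$, where $Z_\pm=(R\pm x_j)^2+b^2+\lambda^2$. By (5),

$$Z_+Z_-=(R^2+\lambda^2)^2+d_j^2(d_j^2+2\lambda^2)-2R^2(x_j^2-b^2)\le(R^2+\lambda^2)^2 .$$

Hence $Z_+^{-1/2}+Z_-^{-1/2}\ge2(Z_+Z_-)^{-1/4}\ge2v(R)$, as required.

For odd $r$, put $\delta=x_j-a/2$. Dropping the transverse offset from the two positive terms of $W_{jk}$ gives

$$(\bar\epsilon/e^2)W_{jk}\le v(R+\delta)+v(R-\delta)-v(R+a/2)-v(R-a/2).$$

All four arguments are at least $a$. Equation (5) implies $\lambda<a$, so $v$ is convex there. Since $|\delta|<a/2$, the right side is nonpositive.

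Table I evaluates Eqs. (1) and (5) for three relaxed geometries. Point charges ($\lambda=0$) and the standard Ohno value for carbon ($\lambda\approx1.28$ Å) [10] are covered in each case.

**Table I.** Geometric factor and largest $\lambda$ allowed by Eq. (5), both rounded down. The bond lengths and the period $a=2.522$ Å are from Ref. [7]. The first row also has the bond length used in Ref. [2].

| Geometry | Bond lengths (Å) | $\kappa$ | $\lambda_{\max}$ (Å) |
|---|---|---|---|
| Undimerized | 1.440, 1.440 | 3.28 | 1.53 |
| Dimerized (HSE06) | 1.400, 1.476 | 3.10 | 1.51 |
| Dimerized (PBE0) | 1.393, 1.483 | 3.06 | 1.50 |

Our method is a change of many-body basis, and it draws on several known ideas. Hopping on an open chain carries no fermion sign, as Lieb and Mattis exploited [11]. Up-spin electrons and down-spin holes are two copies of one system, which underlies the pairing symmetry of alternant molecules and Lieb's theorem [12]. Exchanging two height functions where they differ is Sheffield's cluster swap, familiar also from double-dimer and spin-chain loop models [13]. Expansions in products of signs go back to Griffiths and Ginibre, and Miyao has given a general operator framework for inequalities of their type [14].

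Order the creation operators first by spin and then by site. Every nonzero element of $K_j$ in the occupation basis is then $+1$. We describe a configuration by

$$h_j=\sum_{i\le j}n_{i\uparrow},\qquad g_j=\sum_{i\le j}(1-n_{i\downarrow}),\qquad P_j=h_j-g_j .$$

Both $h$ and $g$ are *paths*, that is, sequences that rise from 0 to $M$ in $N$ steps of size 0 or 1. The operator $K_j$ connects two configurations exactly when they differ only by a unit change in one of $h_j$ and $g_j$.

The sequences $u=\max(h,g)$ and $l=\min(h,g)$ are also paths. We call $\Gamma=(l,u)$ the *shape* of the configuration. Its *islands* are the maximal intervals of bonds on which $u_j>l_j$. Because $|P_{j+1}-P_j|\le1$, the polarization has a single sign $s_I=\pm1$ on each island $I$.

Conversely, take any paths $l\le u$ and any signs on their islands. Set $(h,g)=(u,l)$ on the positive islands and $(h,g)=(l,u)$ elsewhere. Consecutive bonds never lie in different islands, so every step of $h$ or $g$ is a step of $u$ or of $l$. The configurations are therefore in one-to-one correspondence with the pairs $(\Gamma,s)$.

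For a shape with $m$ islands and any subset $S$ of them, define

$$|\Gamma,S\rangle=2^{-m/2}\sum_s\Big(\prod_{I\in S}s_I\Big)|\Gamma,s\rangle . \tag{6}$$

These states form an orthonormal basis, which we call the island basis.

**Lemma.** *In the island basis, all elements of $P_j$ and $K_j$ are nonnegative. Under condition (4), all off-diagonal elements of $H$ are nonpositive.*

*Proof.* If bond $j$ lies in no island, $P_j$ annihilates $|\Gamma,S\rangle$. If it lies in island $I$, then $P_j=(u_j-l_j)s_I$, and

$$P_j|\Gamma,S\rangle=(u_j-l_j)\,|\Gamma,S\triangle\{I\}\rangle, \tag{7}$$

where $\triangle$ is the symmetric difference. This proves the statement for $P_j$.

Next, $K_j$ connects $(\Gamma,s)$ with $(\Gamma',s')$ if and only if two conditions hold:

1. The shapes differ only by a unit change in one of $u_j$ and $l_j$.
2. The polarizations $P_k$ and $P'_k$ have the same sign on every bond where both are nonzero.

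A hop satisfies both, because it changes $h_j+g_j$ and $P_j$ by one unit each and leaves the other bonds alone. Conversely, the conditions make the configurations agree on all bonds $k\ne j$. On bond $j$ they force both $h_j+g_j$ and $h_j-g_j$ to change by one unit, which is a hop.

For fixed shapes, the second condition is a set of equations $s_I=s'_{I'}$. Its solutions form a subgroup $G$ of $\{\pm1\}^{m+m'}$. Thus, when the first condition holds,

$$\langle\Gamma',S'|K_j|\Gamma,S\rangle=2^{-(m+m')/2}\sum_{(s,s')\in G}\ \prod_{I\in S}s_I\prod_{I'\in S'}s'_{I'} . \tag{8}$$

The summand is a character of $G$. The sum equals $|G|$ if that character is trivial and vanishes otherwise, so it is nonnegative.

The exchange-field term depends only on $h+g=u+l$ and is diagonal. For $|j-k|\le1$, the product $P_jP_k$ is also diagonal, since it vanishes unless both bonds lie in the same island. The remaining terms of $H$ are $-t_jK_j$ and $W_{jk}P_jP_k$ with $k\ge j+2$. All their elements are nonpositive. ∎

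## III. Results and discussion

### A. Surface charge excitations

The exchange $h\leftrightarrow g$ commutes with $H$, reverses every $P_j$, and multiplies $|\Gamma,S\rangle$ by $(-1)^{|S|}$. We call states even or odd accordingly. A potential coupled to the charges $q_j$ connects only states of opposite parity.

**Result 1.** *Assume (4) and fix $M$. The ground state $|0\rangle$ is unique and even. The lowest odd state $|1\rangle$ is also unique. With suitable phases, for all bonds $j,k$ and all $\tau\ge0$,*

$$p_j\equiv\langle1|P_j|0\rangle>0,\qquad C_{jk}(\tau)\equiv\langle0|P_j\,e^{-\tau(H-E_0)}P_k|0\rangle>0. \tag{9}$$

*At any inverse temperature $\beta$, and for $0\le\tau\le\beta$, the trace over neutral states satisfies*

$$\mathrm{Tr}\big[e^{-(\beta-\tau)H}P_j\,e^{-\tau H}P_k\big]\ge0 . \tag{10}$$

*Proof.* For a large constant $c$, the matrix $c-H$ is nonnegative in the island basis. Expanding the exponential shows that $e^{-\tau H}$ is nonnegative and has a positive diagonal. Together with the Lemma this gives (10).

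We next show that each parity block is connected. Let $\Gamma^*$ be the largest shape, with $u^*_j=\min(j,M)$ and $l^*_j=\max(0,j-N+M)$. It has a single island, which contains every bond. It therefore carries exactly one even and one odd basis state.

Any other shape can be enlarged by one unit. If $u\ne u^*$, some step 0 of $u$ is followed by a step 1, and interchanging them raises $u$ at one bond. If $l\ne l^*$, it can be lowered in the same way.

Let $\Gamma'$ be such an enlargement of $\Gamma$. Every island of $\Gamma$ lies inside an island of $\Gamma'$, and $G$ consists of the pairs in which $s$ is inherited from $s'$. Given $S$, let $S'$ consist of the islands of $\Gamma'$ that contain an odd number of members of $S$. The character in (8) is then trivial, so $H$ connects $|\Gamma,S\rangle$ with $|\Gamma',S'\rangle$. By repetition, every basis state is connected to the state of the same parity on $\Gamma^*$.

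The Perron-Frobenius theorem now gives a unique lowest state in each block, with strictly positive components. The theorem also applies in the occupation basis, where $H$ is connected and has nonpositive off-diagonal elements. The overall ground state is thus unique and has positive amplitudes on all configurations, so it is even.

Finally, $P_j|0\rangle$ has nonnegative components in the island basis. By (7), its component on the odd state of $\Gamma^*$ is positive for every $j$. Both inequalities in (9) follow. ∎

The lowest odd excitation therefore displaces charge in the same sense across every bond. This nodeless form is familiar for a single exciton. Here it holds for the exact many-electron state. Even states, such as two-photon states, may lie lower.

Condition (4) cannot be weakened: if it fails for one pair of bonds, then (9) fails for suitable $t_j$ and $U_j$. Suppose $W_{jk}>0$ with $k\ge j+2$. Take $B=0$, $M=\lfloor N/2\rfloor$, a large uniform $U$, $t_j=t_k=t$, and all other hoppings zero. In a ground state the two dimers and the remaining sites are then neutral.

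A singlet dimer has three states, $P=0,\pm1$, with hopping element $-\sqrt2\,t$ between $0$ and $\pm1$. The resulting nine-state problem has a positive ground vector with $\psi(P_j,P_k)=\psi(-P_j,-P_k)$. Sectors with a triplet dimer correspond to proper principal submatrices and lie higher. The eigenvalue equation gives

$$\big[\tfrac12(W_{jj}+W_{kk})\pm W_{jk}-E_0\big]\,\psi(1,\pm1)=\sqrt2\,t\,[\psi(1,0)+\psi(0,1)] .$$

Hence $\psi(1,-1)>\psi(1,1)$ and $C_{jk}(0)<0$. This value does not depend on the spins of the other sites, so it stays negative when the other hoppings are made small and positive.

### B. Surface dielectric properties

Let $A$ be the surface area per chain, $\varepsilon_n=E_n-E_0$ and $\mathbf D_n=\langle n|\mathbf D|0\rangle$, with real eigenvectors. The chain contribution to the polarizability per unit area is

$$\alpha^{\mu\nu}(\omega)=\frac2A\sum_{n\ \rm odd}\frac{\varepsilon_nD_n^\mu D_n^\nu}{\varepsilon_n^2-(\omega+i0)^2}. \tag{11}$$

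It adds $4\pi\alpha^{\mu\nu}/d_{\rm surf}$ to the dielectric tensor of a surface layer of thickness $d_{\rm surf}$. Since the states are exact, all self-energy, excitonic and local-field effects within the chain are included. We write $E_g=E_1-E_0$.

To describe the absorption above $E_g$ we use the weighted areas

$$F_\mu[w]=\int_0^\infty w(\omega)\,\mathrm{Im}\,\alpha^{\mu\mu}(\omega)\,d\omega,\qquad w(\omega)=\int_{[0,\infty)} e^{-\omega\tau}\,d\eta(\tau). \tag{12}$$

Here $\eta$ is any nonzero positive measure for which $w$ is finite at $\omega>0$. The allowed weights include $1$, $e^{-\omega\tau}$ and every inverse power of $\omega$.

**Result 2.** *Assume (4). For all hoppings, on-site repulsions and exchange fields:*

*(a) The absorption begins at $E_g$, and this transition is allowed along the chain, with*
$$(D_1^x)^2>\kappa\,(D_1^y)^2. \tag{13}$$
*If $N$ is odd and the chain is mirror symmetric about its central atom, then $D_1^y=0$.*

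*(b) At every real frequency $|\omega|<E_g$,*
$$\alpha^{xx}(\omega)>\kappa\,\alpha^{yy}(\omega)\ge0. \tag{14}$$

*(c) For every allowed weight,*
$$F_x[w]>\kappa\,F_y[w]. \tag{15}$$

*(d) At every temperature, the static isothermal polarizabilities obey $\alpha^{xx}\ge\kappa\,\alpha^{yy}$.*

*Proof.* By (3), $\mathbf D_1=e\sum_jp_j\mathbf d_j$. All $p_j$ are positive, $x_j\ge\sqrt\kappa\,|y_j|$, and the $y_j$ take both signs. This gives (13).

The mirror maps $P_j$ to $-P_{N-j}$. It maps each of the unique states $|0\rangle$ and $|1\rangle$ to itself up to a sign. Positivity then forces $p_j=p_{N-j}$. For odd $N$ we have $y_{N-j}=-y_j$, so $D_1^y=0$.

For (b) and (c), define

$$J(\tau)=\frac{e^2}A\sum_{j,k}(x_jx_k-\kappa\,y_jy_k)\,C_{jk}(\tau)=\frac1A\sum_ne^{-\varepsilon_n\tau}\big[(D_n^x)^2-\kappa(D_n^y)^2\big].$$

Every coefficient $x_jx_k-\kappa y_jy_k$ is nonnegative, and it is positive for adjacent bonds. Result 1 gives $J(\tau)>0$. Integrating term by term, with $|\omega|<E_g$ in the first identity,

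$$\alpha^{xx}(\omega)-\kappa\alpha^{yy}(\omega)=2\int_0^\infty\cosh(\omega\tau)J(\tau)\,d\tau,\qquad F_x-\kappa F_y=\pi\int J(\tau)\,d\eta(\tau). \tag{16}$$

Both are positive.

For (d), the thermal mean of $P_j$ vanishes by parity. The isothermal polarizability is therefore $(e^2/A)\sum_{j,k}d_j^\mu d_k^\nu$ times the integral of (10) over $0\le\tau\le\beta$, divided by the partition function. The same coefficients then give the inequality. ∎

*Optimality.* The factor $\kappa$ cannot be increased, even for the uniform chain. Fix $N$, take equal bonds, $t_j=t$ and $B=0$, and let $U_j=U\to\infty$. Write $H=U\mathcal N+H'$, where $\mathcal N=\frac12\sum q_j^2$ counts doubly occupied sites. If $\psi_0$ is the part of $|0\rangle$ with $\mathcal N=0$, then

$$|0\rangle=\psi_0+\frac tU\sum_jK_j\psi_0+O(U^{-2}),\qquad\|\psi_0\|\to1 .$$

In $K_j\psi_0$ only bond $j$ is polarized, so the leading terms of the vectors $P_j|0\rangle$ are mutually orthogonal. On odd states $\mathcal N\ge1$ and $(H-E_0)^{-1}=(U\mathcal N)^{-1}+O(U^{-2})$. Therefore

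$$\alpha^{\mu\mu}(0)=\frac{2e^2t^2}{AU^3}\sum_j(d_j^\mu)^2\,\|K_j\psi_0\|^2+O(U^{-4}).$$

The amplitudes of $\psi_0$ are nonnegative, and each of its configurations has a pair of antiparallel neighbors. Hence $\sum_j\|K_j\psi_0\|^2\ge2\|\psi_0\|^2$, and $\alpha^{xx}(0)/\alpha^{yy}(0)\to\kappa$. At realistic coupling the ratio may be much larger than this lower limit.

*Long chains.* The bounds do not depend on $N$. Suppose that the spectra $\mathrm{Im}\,\alpha^{\mu\mu}d\omega$ converge weakly to finite measures on $[0,\infty)$ as $N\to\infty$. Then $J(\tau)\ge0$ holds in the limit. If the limiting $x$ spectrum starts at $E$, the Laplace transform of the $y$ spectrum is $O(e^{-E\tau})$, so the $y$ spectrum has no weight below $E$. Equation (16) then gives the nonstrict forms of (14), for $|\omega|<E$, and of (15).

*Bond vibrations.* Strong electron-phonon coupling of the bond-modulating kind is also covered. Let $t_j$ and $V_{ik}$ be bounded continuous functions of nuclear coordinates confined to a bounded region, throughout which $t_j>0$ and (4) hold. Add the nuclear kinetic energy and a bounded potential, and keep the $\mathbf d_j$ in Eq. (3) fixed. The island basis does not depend on the nuclear coordinates, and the nuclear heat kernel is nonnegative. By the Trotter formula, $e^{-\tau H}$ is again nonnegative. Equation (10) and its zero-temperature limit follow, and with them the nonstrict forms of (14), (15) and part (d). No adiabatic approximation is involved.

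*Inequivalent atoms.* For independent electrons, arbitrary site energies and fillings can be included as well. This covers a buckled chain in a nearest-neighbor one-electron theory. For one spin species, take $V=0$ in (2), let $-B_j$ be its site energies, and let $M$ be its particle number. Then $h$ and $g$ are independent copies of that species, and $C_{jk}$ is twice its connected polarization correlation. Adding the two spins gives (14) and (15). This special case is a form of the known positive association of dimer heights [13].

#### 1. Reflectance anisotropy

At normal incidence, the three-layer model [15] gives the chain contribution

$$\frac{R_x-R_y}{R_0}=\frac{16\pi\omega}{c}\,\mathrm{Im}\,\frac{\alpha^{xx}-\alpha^{yy}}{\epsilon_{\rm bulk}-1}. \tag{17}$$

Reference [2] plots the opposite difference. Where diamond is transparent, the denominator is real and positive. If $E_g$ lies in that range, Eq. (13) shows that the first RA feature has $R_x>R_y$. Its degree of polarization exceeds $(\kappa-1)/(\kappa+1)$, which is above $1/2$ for all geometries in Table I. Correlation, dimerization or magnetism can move the 0.1 eV peak of Ref. [2], but they cannot lift the edge along the chains above the transverse one.

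RA measures only the difference $F_\Delta=F_x-F_y$. Equation (15) converts this difference into bounds on the two separate components,

$$F_\Delta\le F_x<\frac{\kappa}{\kappa-1}\,F_\Delta,\qquad 0\le F_y<\frac{F_\Delta}{\kappa-1}. \tag{18}$$

For $\kappa>3$, every such weighted area of the $x$ spectrum lies between 1 and 1.5 times the corresponding area of the anisotropy. The choice $w=2/(\pi\omega)$ gives the static polarizability. No reference surface or fitted parameter is needed.

The inequality can be tested on a finite range $0<\omega<\Omega$. The $f$-sum rule and $\|K_j\|\le2$ give $\int_0^\infty\omega\,\mathrm{Im}\,\alpha^{xx}d\omega\le(\pi e^2/A)\sum_jt_jx_j^2$. Using this to bound the part of (15) above $\Omega$, we obtain, for every $\tau\ge0$,

$$\int_0^\Omega e^{-\omega\tau}\,\mathrm{Im}\,(\alpha^{xx}-\kappa\alpha^{yy})\,d\omega\ \ge\ -\frac{\pi e^2}{A\Omega}\,e^{-\Omega\tau}\sum_jt_jx_j^2 . \tag{19}$$

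The weights cannot be replaced by a pointwise comparison. For equal bonds the two $f$ sums are exactly in the ratio $\kappa$, so $\mathrm{Im}\,(\alpha^{xx}-\kappa\alpha^{yy})$ must be negative somewhere above the edge. The strong $y$-polarized structure near 6 eV in Ref. [2] is therefore compatible with our results.

#### 2. EELS

In the Born approximation without exchange, a scattered electron couples to the chain through $\Phi=\sum_i\phi(\mathbf r_i)q_i$, where $\phi$ is a complex potential. Apart from kinematic factors, the loss spectrum is

$$L(\omega)=\sum_n|\langle n|\Phi|0\rangle|^2\,\delta(\omega-\varepsilon_n).$$

Summation by parts gives $\Phi=-\sum_j[\phi(\mathbf r_{j+1})-\phi(\mathbf r_j)]P_j$. For a momentum transfer $\mathbf Q$ in the surface plane, $\phi=e^{i\mathbf Q\cdot\mathbf r}$, and

$$|\phi(\mathbf r_{j+1})-\phi(\mathbf r_j)|\le|\mathbf Q\cdot\mathbf d_j|\le\big(|Q_x|+|Q_y|/\sqrt\kappa\big)\,x_j .$$

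Since all $C_{jk}(\tau)$ are positive, the double sum for $\int wL\,d\omega$ can be bounded term by term. This yields

$$\int_0^\infty w(\omega)L(\omega)\,d\omega\le\frac A{\pi e^2}\Big(|Q_x|+\frac{|Q_y|}{\sqrt\kappa}\Big)^2F_x[w]. \tag{20}$$

The bound holds at every $\mathbf Q$ and is attained to leading order for small $\mathbf Q$ along the chain. A single optical spectrum thus limits the weighted loss intensity in every direction, including outside the dipole regime.

Moreover, $\Phi|0\rangle$ is odd, and the lowest odd state is optically allowed by (13). No direct loss can therefore occur below the absorption edge for light polarized along the chains, at any momentum.

Reference [2] tentatively attributed the 2.1 eV loss to transitions near 6 eV, lowered by excitonic and kinematic effects. Whatever its one-electron parentage, a chain loss at 2.1 eV requires $x$-polarized absorption at or below that energy. The gap of 1.47 eV found by RA [4] meets this requirement. The loss onset near 1 eV in Ref. [3] is lower than that gap, but by less than the 0.63 eV resolution of the experiment. A resolved direct chain loss below the optical onset, on the same sample, would exclude every Hamiltonian of the form (2) that satisfies (4).

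## IV. Conclusions

We have shown that the bond polarizations of an interacting Pandey chain are positively correlated at all imaginary times. Condition (4) is necessary and sufficient for this to hold for all hoppings and on-site repulsions. The low-energy anisotropy calculated in Ref. [2] for independent electrons therefore survives exact correlation, dimerization, magnetic order and bond vibrations. It obeys an optimal lower bound fixed by the bond geometry, and the absorption edge along the chains is also the threshold for direct electron energy loss.

The model omits σ and bulk states, second-neighbor hopping, dynamical screening and coupling between chains. Interchain hopping produces a band dispersion of about 0.5 eV [7]. For interacting electrons the model also omits the inequivalence of the two chain atoms, whose scale is indicated by band splittings of 0.03–0.16 eV in the undimerized structure [7]. We have not proved the bounds with these terms present. Measurements of RA and EELS on one single-domain sample, compared with Eqs. (18) and (20), would test how much they matter.
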